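\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Total loss of regularity for Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer, Hutzenthaler and Jentzen found a Kolmogorov equation in three space dimensions, with smooth bounded coefficients, which turns a particular smooth initial function into a solution that is not locally H\"older continuous. We show that the loss of regularity can be total. For every dimension $d\ge2$ and every modulus of continuity there are smooth bounded coefficients such that \emph{every} nonconstant bounded Lipschitz initial function yields a solution which, at \emph{every} positive time, violates this modulus on \emph{every} open set. The dimension is optimal, since regularity is always preserved for $d=1$. With additive noise, a loss of regularity is possible precisely when the noise is nonzero and degenerate. In that case a real analytic drift destroys any given modulus at every point, unless the initial function is constant along the noise directions through that point. Finally, we show that arbitrarily slow convergence of all strong approximation methods based on point evaluations of the Brownian motion, known so far for $d\ge2$, already occurs for a uniformly elliptic scalar equation with smooth bounded coefficients.
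\end{abstract}

\section{Introduction and main results}

This article determines in which dimensions, and to what extent, a Kolmogorov partial differential equation (PDE) with smooth coefficients can destroy the regularity of its initial function. We discuss in turn general Kolmogorov PDEs, stochastic differential equations (SDEs) with additive noise, and the numerical approximation of SDEs.

\medskip
\emph{Regularity of Kolmogorov equations.}
Let $\mu\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$ be smooth, that is, infinitely differentiable, and suppose that for some constant $C_0$
\begin{equation}\label{growth}
\langle x,\mu(x)\rangle\le C_0(1+|x|^2),\qquad |\sigma(x)|^2\le C_0(1+|x|^2),\qquad x\in\R^d.
\end{equation}
For bounded continuous $\varphi$, the Kolmogorov PDE
\begin{equation}\label{PDE}
\partial_tu=\tfrac12\operatorname{tr}(\sigma\sigma^*\operatorname{Hess}_xu)+\langle\mu,\nabla_xu\rangle,\qquad u(0,\cdot)=\varphi,
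\end{equation}
has exactly one continuous viscosity solution on $[0,\infty)\times\R^d$ that is bounded on bounded time intervals \cite[Corollary 4.17]{HHJ}. It is given by
\begin{equation}\label{SDE}
u(t,x)=\E[\varphi(X^x_t)],\qquad dX^x_t=\mu(X^x_t)\,dt+\sigma(X^x_t)\,dW_t,\quad X^x_0=x,
\end{equation}
where $W$ is a standard Brownian motion. By It\^o's formula, a bounded classical solution, if there is one, coincides with $u$.

The function $u$ is smooth for $t>0$ under H\"ormander's condition \cite{Ho}. It is also smooth if $\varphi$ and the coefficients are smooth with bounded derivatives \cite{Ku}, and Chak \cite{Ch} has relaxed this boundedness to growth conditions expressed through a Lyapunov function. Hairer, Hutzenthaler and Jentzen \cite[Theorems 1.1 and 3.1]{HHJ} discovered that smoothness and boundedness of the coefficients alone do not suffice. They constructed an equation with $d=3$ and a function $\varphi\in C_c^\infty$ for which $u$ is not locally H\"older continuous. In a variant \cite[Theorem 3.4]{HHJ} this happens on every open subset of a given cube. For $d=2$ they obtained the failure of local Lipschitz continuity, using unbounded coefficients \cite[Theorem 2.1]{HHJ}. As pointed out in \cite{JKMY1}, the four-dimensional SDEs of Jentzen, M\"uller-Gronbach and Yaroslavtseva \cite{JMY} can depend on their initial values with an arbitrarily bad modulus of continuity. Jentzen, Kuckuck, M\"uller-Gronbach and Yaroslavtseva \cite{JKMY2} disproved H\"older continuity for $d\ge5$ with drifts whose derivatives grow only polynomially.

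In all of these examples the irregularity is exhibited for specially chosen test functions. Our main result removes this restriction, allows any modulus, and reaches the smallest possible dimension. A \emph{modulus} is a nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. We call $f\colon\R^d\to\R$ \emph{$\omega$-rough at $x$} if
\[
\limsup_{x'\to x}\frac{|f(x')-f(x)|}{\omega(|x'-x|)}=\infty .
\]
For $\omega(h)=1/\ln(e+1/h)$, for instance, this rules out every H\"older condition at $x$.

\begin{theorem}[Total loss of regularity]\label{main}
Let $d\ge2$ and let $\omega$ be a modulus. There exist smooth bounded functions $\mu\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times d}$ with the following property. For every nonconstant bounded Lipschitz function $\varphi$ and every $t>0$, the function $u(t,\cdot)$ is $\omega$-rough at all points of a dense $G_\delta$ subset of $\R^d$.
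\end{theorem}

In particular, there is a Kolmogorov PDE in the plane, with smooth bounded coefficients, for which the constants are the only bounded Lipschitz initial functions that admit a bounded classical solution on some time interval. Theorem \ref{main} follows from Theorem \ref{generic} in Section \ref{sec2}. The next result, proved in Section \ref{sec4}, shows that the condition $d\ge2$ is necessary.

\begin{theorem}[Regularity preservation in one dimension]\label{one}
Let $d=1$, let $\mu,\sigma$ be smooth and satisfy \eqref{growth}, and let $\varphi$ be smooth and bounded. Then $u\in C^\infty([0,\infty)\times\R)$.
\end{theorem}

The idea of placing faster and faster oscillations farther and farther away goes back to Li and Scheutzow \cite{LS} and to \cite{HHJ}. To treat all initial functions at once, we replace explicit computations by an identification result, Lemma \ref{key}. It says that for a scalar diffusion $Y$, the single number $\E[\psi(Y_t)]$ reacts to small changes of the drift in remote intervals unless $\psi$ is constant. We let the diffusion \eqref{SDE} move along a family of curves, one of which is dense, and we make different remote changes on neighbouring curves. This creates oscillations of a fixed height over arbitrarily short distances, and Baire's theorem does the rest.

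Theorem \ref{main} does not assert roughness at every single point. Our coefficients vanish on a set of codimension two, where $u(t,\cdot)$ satisfies a pointwise Lipschitz bound. We do not know whether such exceptional points can be avoided.

\medskip
\emph{Regularity of SDEs with additive noise.}
Theorem 1.1 of \cite{HHJ} is stated for a constant matrix $\sigma$. If $\sigma=0$, or if $\sigma$ has rank $d$, then smooth initial functions give smooth solutions, by the smoothness of flows and by parabolic regularity, respectively. If $\sigma$ has rank less than $d$ and $\mu$ is bounded, then some coordinate of $X^x$ moves with bounded speed, so $u(t,\cdot)$ vanishes on an open set whenever $\varphi$ has compact support. Hence Theorem \ref{main} cannot hold verbatim with additive noise. On the other hand, we can now treat every remaining matrix and describe the rough points exactly.

\begin{theorem}[Loss of regularity for every degenerate additive noise]\label{additive}
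Let $\sigma\in\R^{d\times m}$ be a constant matrix whose range $H$ satisfies $0<\dim H<d$, and let $\omega$ be a modulus. There exists a bounded real analytic function $\mu\colon\R^d\to H$ with the following property. For every bounded Lipschitz function $\varphi$, every $t>0$, every $x\in\R^d$ such that $\varphi$ is not constant on $x+H$, and every $e\in\R^d\setminus H$,
\begin{equation}\label{dir}
\limsup_{h\downarrow0}\frac{|u(t,x+he)-u(t,x)|}{\omega(h)}=\infty .
\end{equation}
\end{theorem}

Both restrictions are needed for drifts with values in $H$. The function $u(t,\cdot)$ is smooth along $x+H$, and if $\varphi$ is constant on $x+H$, then $|u(t,x')-u(t,x)|\le\operatorname{Lip}(\varphi)|x'-x|$. Theorem \ref{additive} applies to every nonzero $\varphi\in C_c^\infty$, so it contains the counterexample statement of \cite[Theorem 1.1]{HHJ}, already for $d=2$. It follows from Theorem \ref{generic2} in Section \ref{sec3}. There we also show that every bounded continuous function on a hyperplane is the trace of a solution with smooth bounded data (Proposition \ref{trace}).

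\medskip
\emph{Numerical approximation of SDEs.}
Theorem 1.3 of \cite{HHJ} provides an SDE in $\R^4$ with smooth bounded coefficients for which the Euler scheme has no polynomial rate. For $d\ge4$, it was shown in \cite{JMY} that all methods based on finitely many fixed evaluations of $W$ may converge arbitrarily slowly, and Yaroslavtseva \cite{Ya} extended this to adaptive methods. Gerencs\'er, Jentzen and Salimova \cite{GJS} reduced the dimension to $d=2$. For scalar equations, arbitrarily small polynomial rates are known for nonsmooth coefficients \cite{HJ}. To our knowledge the scalar case with smooth bounded coefficients has remained open, and we settle it here.

By a \emph{method} we mean a measurable procedure which evaluates $W$ at finitely many times and then returns a real number $U$. The next evaluation time, the decision to stop and the output may depend on the values observed so far and on a random variable independent of $W$. The \emph{cost} is the expected number of evaluations.

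\begin{theorem}[Arbitrarily slow convergence for a scalar SDE]\label{slow}
Let $T>0$ and let $(\delta_n)$ be positive numbers tending to zero. There exist a smooth function $\sigma\colon\R\to[\frac12,\frac32]$ and $n_1\in\N$ such that the solution of $dX_t=\sigma(X_t)\,dW_t$, $X_0=0$, satisfies
\[
\E\big[\min(1,|X_T-U|)\big]\ge\delta_n
\]
for every $n\ge n_1$ and every method of cost at most $n$.
\end{theorem}

Theorem \ref{slow} follows from Proposition \ref{block} in Section \ref{sec5}. It concerns strong approximation only. Its SDE is uniformly elliptic, so slow convergence does not require any loss of regularity. The underlying mechanism is that a rapidly oscillating diffusion coefficient produces asymptotically independent noise. This was used by Li and Scheutzow \cite{LS} to disprove strong completeness.

\section{Counterexamples with degenerate multiplicative noise}\label{sec2}

In this section we prove Theorem \ref{main}. We first describe a class of equations, and then show that a generic member of this class has the required property.

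\subsection{A class of diffusions along curves}

A \emph{line field} on an open set $O\subset\R^d$ is a smooth map $\Pi$ from $O$ to the orthogonal projections of rank one. The planar example below is the classical quotient of an irrational flow on the torus; the same branched covering appears, for instance, in Katok \cite{Ka}.

\begin{lemma}[A line field with a dense leaf]\label{leaf}
For every $d\ge2$ there exist a dense open set $O\subset\R^d$, a line field $\Pi$ on $O$ and an injective smooth curve $\gamma\colon\R\to O$ with $\Pi(\gamma)\gamma'=\gamma'\ne0$ such that $\gamma(\R)$ is dense in $\R^d$ and both $\gamma([0,\infty))$ and $\gamma((-\infty,0])$ are unbounded.
\end{lemma}

\begin{proof}
Let first $d=2$, identify $\R^2$ with $\C$, and let $\wp$ be the Weierstrass function of the lattice $L=\mathbb Z+i\mathbb Z$. It is a local diffeomorphism from $\C\setminus\frac12L$ onto the complement $O$ of three points, and $\wp(w)=\wp(w')$ if and only if $w'\in\pm w+L$. Put $\theta=1+i\sqrt2$ and attach to the point $\wp(w)$ the line $\R\theta\wp'(w)$. This is well defined because $\wp'$ is odd and periodic. Choose $w_0$ such that $w_0+\R\theta$ misses $\frac12L$, and let $\gamma(s)=\wp(w_0+s\theta)$. If $\gamma(s)=\gamma(s')$, then $(s-s')\theta\in L$ or $w_0+\frac12(s+s')\theta\in\frac12L$, which forces $s=s'$. By Kronecker's theorem both halves of $\gamma$ are dense in $\C$.

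For $d\ge3$ we lift this example to $O\times\R^{d-2}$. Given a smooth map $\eta\colon\R^2\to\R^{(d-2)\times2}$, attach to $(x,v)$ the line $\{(\xi,\eta(x)\xi):\Pi(x)\xi=\xi\}$. The curve $(\gamma(s),v(s))$ with $v(s)=\int_0^s\eta(\gamma)\gamma'$ is tangent to this line field, injective, and unbounded in both directions. It remains to make it dense.

Let $(D_n,v_n)$ run through all pairs consisting of a disc with rational centre and radius and a point of $\mathbb Q^{d-2}$. Suppose that $\eta_1,\dots,\eta_{n-1}$ and $0=s_0<\dots<s_{n-1}$ have been chosen. Take $s_{n-1}<s<s_n$ with $|\gamma(s)|>n$ and $\gamma(s_n)\in D_n$. Since $\gamma$ embeds $[0,s_n]$, there is a smooth $\eta_n$, supported in a small disc around $\gamma(s)$ which misses $\gamma([0,s_{n-1}])$ and $\{|x|\le n\}$, for which $\int_0^{s_n}\eta_n(\gamma)\gamma'$ is any prescribed vector. Choose it so that $\int_0^{s_n}(\eta_1+\dots+\eta_n)(\gamma)\gamma'=v_n$. The sum $\eta=\sum_n\eta_n$ is locally finite, and $v(s_n)=v_n$ for all $n$.
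\end{proof}

Fix $O$ and $\Pi$ as in Lemma \ref{leaf}. Locally $\Pi=\nu\nu^*$ for a unit vector field $\nu$, unique up to sign, so $q=(D\nu)\nu$ is a smooth vector field on all of $O$. Choose $\rho\colon\R^d\to[0,1]$, positive exactly on $O$, such that $\rho$, $\rho\Pi$ and $\rho q$, extended by zero, are smooth and bounded together with all their derivatives. One may take $\rho=\sum_j\eps_j\rho_j$, where $(\rho_j)$ is a partition of unity in $C_c^\infty(O)$ and $\eps_j>0$ decreases fast enough. Let
\[
\mathcal B=\{b\in C^\infty(\R^d,\R^d):|b|\le1\}.
\]
With the topology of locally uniform convergence of all derivatives, this is a complete metric space. For $b\in\mathcal B$ we consider \eqref{PDE} with the smooth bounded coefficients
\begin{equation}\label{coeff}
\sigma=\rho\Pi,\qquad \mu=\tfrac12\sigma\nabla\rho+\tfrac12\rho^2q+\sigma^2b .
\end{equation}
In terms of the locally defined vector field $V=\rho\nu$ we have
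\begin{equation}\label{Vform}
\sigma\sigma^*=VV^*,\qquad\mu=\tfrac12(DV)V+\langle V,b\rangle V.
\end{equation}
Since $\rho$ is bounded, Lipschitz and zero outside $O$, every $x\in O$ lies on a smooth curve $\gamma_x\colon\R\to O$ with $\gamma_x(0)=x$ and $\gamma_x'=\pm V(\gamma_x)$. It is unique up to time reversal. We reparametrize the curve $\gamma$ of Lemma \ref{leaf} so that $|\gamma'|=\rho(\gamma)$. Its parameter still ranges over $\R$, because both halves have infinite length and $\rho\le1$. The set $D=\gamma(\mathbb Q)$ is countable and dense in $\R^d$.

\begin{theorem}[Total loss of regularity is generic]\label{generic}
Let $\omega$ be a modulus. For all $b$ in a residual subset of $\mathcal B$, the solution of \eqref{PDE} with coefficients \eqref{coeff} has the following property. For every nonconstant bounded Lipschitz $\varphi$ and every $t>0$, the function $u(t,\cdot)$ is $\omega$-rough at every point of $D$.
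\end{theorem}

This implies Theorem \ref{main}. Indeed, the $\omega$-rough points of a continuous function $f$ form the intersection over $n\in\N$ of the open sets
\[
\{x:|f(x+h)-f(x)|>n\omega(|h|)\text{ for some }0<|h|<1/n\}.
\]
The proof of Theorem \ref{generic} is given at the end of this section, after two lemmas.

\subsection{Dependence of scalar diffusions on a remote drift}

For a bounded Borel function $c\colon\R^m\to\R^m$, a function $\psi\in C_b(\R^m)$ and $t>0$, put
\[
\Lambda_t(c,\psi)=\E[\psi(Y_t)],\qquad\text{where}\quad dY_s=c(Y_s)\,ds+dW_s,\quad Y_0=0 .
\]
This equation has a weak solution, unique in law, and Girsanov's theorem gives
\begin{equation}\label{girs}
\Lambda_t(c,\psi)=\E\Big[\psi(W_t)\exp\Big(\int_0^t\langle c(W_s),dW_s\rangle-\frac12\int_0^t|c(W_s)|^2\,ds\Big)\Big].
\end{equation}

\begin{lemma}[Continuity and analyticity]\label{cont}
\begin{enumerate}
\item[(i)] If $t_n\to t$, $c_n\to c$ almost everywhere and $\psi_n\to\psi$ locally uniformly, with $c_n$ and $\psi_n$ uniformly bounded, then $\Lambda_{t_n}(c_n,\psi_n)\to\Lambda_t(c,\psi)$.
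\item[(ii)] For bounded Borel $c$ and $\beta$, the map $\eps\mapsto\Lambda_t(c+\eps\beta,\psi)$ extends to an entire function.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the integrands in \eqref{girs} converge in probability and are bounded in $L^2$. In (ii), the exponent is a polynomial in $\eps$, and the integrand is bounded in $L^2$ locally uniformly in $\eps\in\C$.
\end{proof}

The next lemma is the basis of Theorems \ref{main} and \ref{additive}. Note that it uses only one time and one starting point.

\begin{lemma}[Only constants are insensitive to a remote drift]\label{key}
Let $b\colon\R\to\R$ be smooth and bounded, let $\psi\in C_b(\R)$, and let $t,\delta>0$. Let $I_-\subset(-\infty,0)$ and $I_+\subset(0,\infty)$ be nonempty bounded open intervals. If $\psi$ is not constant on $[\sup I_-,\inf I_+]$, then there exists $\beta\in C_c^\infty(I_-\cup I_+)$ with $|\beta|\le\delta$ and $\Lambda_t(b+\beta,\psi)\ne\Lambda_t(b,\psi)$.
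\end{lemma}

\begin{proof}
Suppose that there is no such $\beta$, and write $\Lambda=\Lambda_t(b,\psi)$. Call a bounded Borel function $c$ \emph{admissible} if $c=b$ outside $I_-\cup I_+$. Lemma \ref{cont}(ii) shows that $\Lambda_t(b+\beta,\psi)=\Lambda$ for all $\beta\in C_c^\infty(I_-\cup I_+)$, whatever their size. Lemma \ref{cont}(i) then gives $\Lambda_t(c,\psi)=\Lambda$ for all admissible $c$.

\emph{Step 1: Reduction to a stopped process.}
Fix an admissible $c$, points $\ell'<\ell$ in $I_-$ and points $r<r'$ in $I_+$. For $\kappa>0$ define an admissible drift by
\[
c_\kappa(y)=\begin{cases}\kappa\operatorname{sgn}(r'-y),&y\in I_+,\ y>r,\\ \kappa\operatorname{sgn}(\ell'-y),&y\in I_-,\ y<\ell,\\ c(y),&\text{otherwise.}\end{cases}
\]
Let $Y^\kappa$ be the diffusion with drift $c_\kappa$ started at $r$. We claim that $Y^\kappa_s\to r'$ in probability as $\kappa\to\infty$, for every $s>0$. The quantity
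\[
\eps_\kappa=\sup_{0\le a\le a'\le s}\big(|W_{a'}-W_a|-\kappa(a'-a)\big)
\]
tends to zero in probability. Until it leaves $(\ell,r')$, the process $Y^\kappa_a$ dominates $r+W_a-\|c\|_\infty a$, which exceeds $r$ at arbitrarily small times. Hence, if $\eta\in(0,r'-r)$ is small, $Y^\kappa$ reaches $r+\eta$ before time $s/2$ with probability close to one, uniformly in $\kappa$. Inside $(r,r')$ it cannot move to the left by more than $\eps_\kappa$. So if $\eps_\kappa<\eta$, it does not return to $r$ before reaching $r'$, and this passage takes time at most $(r'-r+2\sup_{a\le s}|W_a|)/\kappa$. If also $\eps_\kappa<\sup I_+-r'$, it then stays within distance $\eps_\kappa$ of $r'$ up to time $s$. This proves the claim, and the same argument applies to $\ell$ and $\ell'$.

Let $Y$ be the diffusion with drift $c$ started at $0$, and let $\tau$ be its exit time from $(\ell,r)$. Apply the strong Markov property at this exit time and let $\kappa\to\infty$ in $\Lambda_t(c_\kappa,\psi)=\Lambda$. We obtain
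\begin{equation}\label{trap}
\Lambda=\E[\psi(Y_t);\tau\ge t]+\psi(\ell')\,\P(\tau<t,Y_\tau=\ell)+\psi(r')\,\P(\tau<t,Y_\tau=r).
\end{equation}
Both probabilities are positive and do not depend on $\ell'$ or $r'$. As all four points were arbitrary, $\psi$ is constant on $I_-$ and on $I_+$. After subtracting a constant, we may assume that $\psi=0$ on $I_+$. Now \eqref{trap} reads
\begin{equation}\label{stop}
\E[\psi(Y_{t\wedge\tau})]=\Lambda\qquad\text{for every admissible }c.
\end{equation}

\emph{Step 2: The first variation.}
Fix $\ell\in I_-$ and an interval $J=(r_0,r)$ with $r_0,r\in I_+$, and choose a smooth admissible $c$ which vanishes on $J$. The operator $\CL=\frac12\partial_y^2+c\,\partial_y$ with Dirichlet conditions is self-adjoint on $L^2((\ell,r),e^{2\int_0^yc}dy)$. It has simple eigenvalues $-\lambda_k$, where $0<\lambda_1<\lambda_2<\cdots$, and a basis of eigenfunctions $e_k$. Let $p(s,\cdot)$ be the density of $Y_s$ on $\{\tau>s\}$, and let $v(s,y)=\E_y[\psi(Y_{s\wedge\tau})]$, where the subscript indicates the starting point. Then
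\begin{equation}\label{eig}
v(s,\cdot)=v_\infty+e^{s\CL}(\psi-v_\infty)=v_\infty+\sum_kd_ke^{-\lambda_ks}e_k,
\end{equation}
where $\CL v_\infty=0$ and $v_\infty=\psi$ at $\ell$ and $r$. Moreover, $p(s,\cdot)$ represents the functional $f\mapsto(e^{s\CL}f)(0)$. By the spectral theorem and the inequality $|f(0)|^2\le2\|f\|_2\|f'\|_2$ on $H_0^1$, both $p$ and $\partial_yv$ extend to holomorphic $L^2$-valued functions on $\{\operatorname{Re}s>0\}$, with
\begin{equation}\label{bounds}
\|p(s)\|_2\le C(\operatorname{Re}s)^{-1/4},\qquad\|\partial_yv(s)\|_2\le C\big(1+(\operatorname{Re}s)^{-1/2}\big).
\end{equation}
For $\zeta\in C_c^\infty(J)$ define
\[
g_\zeta(s)=\int_0^s\int_J\zeta(y)\,p(a,y)\,\partial_yv(s-a,y)\,dy\,da .
\]
The substitution $a=s\theta$ and \eqref{bounds} show that $g_\zeta$ is holomorphic on $\{\operatorname{Re}s>0\}$ and that $|g_\zeta(s)|\le C(s^{1/4}+s^{3/4})$ for $s>0$.

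Replace $c$ by $c+\eps\zeta$ in \eqref{stop} and differentiate at $\eps=0$, using Girsanov's theorem. Since $\psi(Y_{t\wedge\tau})=v(t,0)+\int_0^{t\wedge\tau}\partial_yv(t-a,Y_a)\,dW_a$, It\^o's isometry yields
\begin{equation}\label{zero}
0=\E\Big[\psi(Y_{t\wedge\tau})\int_0^{t\wedge\tau}\zeta(Y_a)\,dW_a\Big]=g_\zeta(t)\qquad\text{for all }\zeta\in C_c^\infty(J).
\end{equation}

\emph{Step 3: From one time to all times.}
Let a hat denote the Laplace transform in time at $\lambda>0$, and put $\alpha=\sqrt{2\lambda}$. On $J$ we have $c=\psi=0$, and $0\notin J$. Hence $\hat p$ and $\hat v$ solve $\frac12f''=\lambda f$ on $J$, and both vanish at $r$. Thus, on $J$,
\[
\hat p=A(\lambda)\sinh(\alpha(r-y)),\qquad\hat v=B(\lambda)\sinh(\alpha(r-y)),
\]
with $A(\lambda)>0$. Consequently
\begin{equation}\label{lap}
\hat g_\zeta(\lambda)=-\frac\alpha2A(\lambda)B(\lambda)\int_J\zeta(y)\sinh(2\alpha(r-y))\,dy .
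\end{equation}
Two integrations by parts give $\hat g_{\zeta''}=8\lambda\hat g_\zeta$. This means that $8g_\zeta(s)=\int_0^sg_{\zeta''}$, so $8g_\zeta'=g_{\zeta''}$. By \eqref{zero},
\[
g_\zeta^{(n)}(t)=8^{-n}g_{\zeta^{(2n)}}(t)=0\qquad\text{for all }n\ge0.
\]
As $g_\zeta$ is holomorphic, it vanishes identically. Taking a nonzero $\zeta\ge0$ in \eqref{lap}, we find $B(\lambda)=0$ for all $\lambda>0$. Hence $v=0$ on $(0,\infty)\times J$.

Letting $s\to\infty$ in \eqref{eig} shows successively that $v_\infty,d_1e_1,d_2e_2,\dots$ vanish on $J$. Each of them solves a linear second-order ordinary differential equation, so they vanish on $[\ell,r]$. Therefore $\psi=0$ on $[\ell,r]$, which contradicts the hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}

For $x\in O$ write $b_x(y)=\langle\gamma_x'(y),b(\gamma_x(y))\rangle$, so that $|b_x|\le1$. Let $Y$ be the scalar diffusion with drift $b_x$ started at $0$. By \eqref{Vform} and It\^o's formula, $\gamma_x(Y)$ solves the martingale problem of the SDE with coefficients \eqref{coeff}. Uniqueness in law gives
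\begin{equation}\label{rep}
u(t,x)=\Lambda_t(b_x,\varphi\circ\gamma_x).
\end{equation}

Let $K_n$ be the set of pairs $(\varphi,t)$ such that $t\in[1/n,n]$, $|\varphi|\le n$, $\operatorname{Lip}(\varphi)\le n$, and the oscillation of $\varphi$ on $\{|x|\le n\}$ is at least $1/n$. It is compact for locally uniform convergence of $\varphi$. Every pair occurring in the theorem lies in $K_n$ for all large $n$. For $x\in D$, let $\mathcal U_{x,n}$ be the set of $b\in\mathcal B$ such that for each $(\varphi,t)\in K_n$ there is $x'\in O$ with
\[
0<|x'-x|<1/n\qquad\text{and}\qquad|u(t,x')-u(t,x)|>n\,\omega(|x'-x|).
\]
Every $b$ in the countable intersection of these sets has the desired property. By \eqref{rep} and Lemma \ref{cont}(i), $u(t,x')$ is continuous in $(b,\varphi,t)$ for each $x'\in O$. Since $K_n$ is compact, $\mathcal U_{x,n}$ is open. It remains to prove that it is dense. For this it suffices to take $b\in\mathcal B$ with $|b|\le1-\delta$ for some $\delta>0$, to take $R>0$, and to find an element of $\mathcal U_{x,n}$ which equals $b$ on the ball of radius $R$.

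\emph{Step 1: Finitely many perturbations suffice.}
The curve $\gamma_x$ is injective, dense, and unbounded in both directions. Let $(\varphi,t)\in K_n$. By density, $\varphi\circ\gamma_x$ is not constant. Choose intervals $I_\pm$ on which $|\gamma_x|>R$, so far out that $\varphi\circ\gamma_x$ is not constant between them. Lemma \ref{key} provides $\beta\in C_c^\infty(\R)$ with
\begin{equation}\label{beta}
|\gamma_x|>R\ \text{ on }\operatorname{supp}\beta,\qquad|\beta|\le\tfrac\delta2|\gamma_x'|,
\end{equation}
such that $\Lambda_t(b_x+\beta,\varphi\circ\gamma_x)\ne\Lambda_t(b_x,\varphi\circ\gamma_x)$. This inequality persists near $(\varphi,t)$. By compactness there are $\beta_1,\dots,\beta_M$ satisfying \eqref{beta} and $\eta>0$ such that
\begin{equation}\label{gap}
\max_{j\le M}\big|\Lambda_t(b_x+\beta_j,\varphi\circ\gamma_x)-\Lambda_t(b_x,\varphi\circ\gamma_x)\big|\ge\eta\qquad\text{for all }(\varphi,t)\in K_n.
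\end{equation}

\emph{Step 2: Placing them on neighbouring curves.}
Let $S\in\N$ be so large that all $\beta_j$ are supported in $(-S,S)$. For small $z$ orthogonal to $\gamma_x'(0)$, put $\Gamma(z,y)=\gamma_{x+z}(y)$, with the orientation chosen continuously in $z$. The derivative of $\Gamma$ at $(0,y)$ is invertible, since its columns solve the same linearized equation and are independent at $y=0$. As $\gamma_x$ is injective, $\Gamma$ embeds $Z\times[-S,S]$ if $Z$ is a small enough ball around $0$. We take its radius to be at most $1/S$.

Choose distinct points $z_1,\dots,z_M\in Z\setminus\{0\}$ and functions $\chi_j\in C_c^\infty(Z\setminus\{0\},[0,1])$ with disjoint supports and $\chi_j(z_j)=1$. Define
\[
g(\Gamma(z,y))=\sum_{j=1}^M\chi_j(z)\beta_j(y)\,\frac{\partial_y\Gamma(z,y)}{|\partial_y\Gamma(z,y)|^2}\qquad\text{for }(z,y)\in Z\times[-S,S],
\]
and $g=0$ elsewhere. This is a smooth vector field. By \eqref{beta}, if $Z$ is small enough, then $|g|\le\delta$ and $g$ vanishes on the ball of radius $R$. In particular $b+g\in\mathcal B$. On $[-S,S]$ we have
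\[
(b+g)_x=b_x,\qquad(b+g)_{x+z_j}=b_{x+z_j}+\beta_j .
\]

Now let $S\to\infty$, keeping $\beta_1,\dots,\beta_M$ fixed. Then $z_j\to0$, so $\gamma_{x+z_j}\to\gamma_x$ locally in $C^1$. The two drifts just displayed are bounded by $1$ and converge pointwise to $b_x$ and $b_x+\beta_j$. Let $\tilde u$ denote the solution belonging to $b+g$. By \eqref{rep}, Lemma \ref{cont}(i) and the compactness of $K_n$,
\[
\tilde u(t,x)\to\Lambda_t(b_x,\varphi\circ\gamma_x),\qquad\tilde u(t,x+z_j)\to\Lambda_t(b_x+\beta_j,\varphi\circ\gamma_x),
\]
uniformly on $K_n$. For large $S$, inequality \eqref{gap} therefore gives
\[
\max_{j\le M}|\tilde u(t,x+z_j)-\tilde u(t,x)|\ge\eta/2>n\,\omega(1/S)\qquad\text{on }K_n.
\]
Hence $b+g\in\mathcal U_{x,n}$, and the proof is complete.\qed

\section{Counterexamples with degenerate additive noise}\label{sec3}

In this section we prove Theorem \ref{additive}. After a linear change of variables we may assume that $x=(z,y)\in\R^k\times\R^m$ with $k,m\ge1$, that $H=\{0\}\times\R^m$, and that $\sigma\sigma^*$ is the orthogonal projection onto $H$. We consider the PDE
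\begin{equation}\label{addPDE}
\partial_tu=\tfrac12\Delta_yu+\sum_{l=1}^mb_l(z,y_l)\,\partial_{y_l}u,\qquad u(0,\cdot)=\varphi .
\end{equation}
Writing $b(z,y)=(b_l(z,y_l))_{l\le m}$, its solution is
\begin{equation}\label{rep2}
u(t,z,y)=\Lambda_t\big(b(z,y+\cdot),\varphi(z,y+\cdot)\big).
\end{equation}
We also use \eqref{rep2} to define $u$ when $b$ is merely bounded and continuous. Let $\mathcal E$ be the set of tuples $b=(b_1,\dots,b_m)$ of entire functions on $\C^{k+1}$ which map $\R^{k+1}$ into $[-1,1]$. It is a complete metric space for locally uniform convergence on $\C^{k+1}$.

\begin{theorem}[Roughness at every point is generic]\label{generic2}
Let $\omega$ be a modulus. For all $b$ in a residual subset of $\mathcal E$, the solution of \eqref{addPDE} satisfies \eqref{dir} for every bounded Lipschitz $\varphi$, every $t>0$, every $x$ such that $\varphi$ is not constant on $x+H$, and every $e\notin H$.
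\end{theorem}

The proof uses the following extension of Lemma \ref{key}. We call a vector field on $\R^m$ \emph{diagonal} if its $l$th component depends on $y_l$ only.

\begin{lemma}[Products of scalar diffusions]\label{tensor}
Let $c$ be smooth, bounded and diagonal, let $\psi\in C_b(\R^m)$ be nonconstant, and let $t,R,\delta>0$. There is a diagonal $\beta$ with $\beta_l\in C_c^\infty(\R\setminus[-R,R])$ and $|\beta_l|\le\delta$ such that $\Lambda_t(c+\beta,\psi)\ne\Lambda_t(c,\psi)$.
\end{lemma}

\begin{proof}
After subtracting a constant from $\psi$, it suffices to show that $\psi=0$ whenever $\Lambda_t(c+\beta,\psi)=0$ for all such $\beta$. For $m=1$, Lemma \ref{key} shows that $\psi$ is constant, hence zero. For $m>1$, the components of $Y$ are independent. Fix $\beta_2,\dots,\beta_m$. The case $m=1$ shows that the function $y_1\mapsto\E[\psi(y_1,Y^2_t,\dots,Y^m_t)]$ vanishes identically. Now apply induction on $m$ to $\psi(y_1,\cdot)$.
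\end{proof}

\begin{proof}[Proof of Theorem \ref{generic2}]
For $n\in\N$ and $i\le k$, let $K_{n,i}$ be the set of $\xi=(\varphi,t,x,e)$, with $x=(z,y)$, such that
\[
\|\varphi\|_\infty,\ \operatorname{Lip}(\varphi),\ |x|,\ |e|\le n,\qquad t\in[1/n,n],\qquad|e_i|\ge1/n,
\]
and the oscillation of $\varphi(z,\cdot)$ on the closed ball of radius $n$ is at least $1/n$. This set is compact. Every quadruple occurring in the theorem lies in $K_{n,i}$ for some $i$ and all large $n$. Call a bounded continuous drift \emph{good} if for each $\xi\in K_{n,i}$ there is $h\in(0,1/n)$ with $|u(t,x+he)-u(t,x)|>n\omega(h)$. By Lemma \ref{cont}(i) and compactness, goodness is an open condition among uniformly bounded drifts, for locally uniform convergence on the real points. By Baire's theorem, it suffices to show that the good elements of $\mathcal E$ are dense for each $n$ and $i$.

Let $b\in\mathcal E$ satisfy $|b_l|\le1-\delta$ on $\R^{k+1}$, and let $R>0$. For diagonal $\beta$ put
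\[
F(\xi,\beta)=\Lambda_t\big(b(z,y+\cdot)+\beta(y+\cdot),\varphi(z,y+\cdot)\big).
\]
By Lemma \ref{tensor} and compactness there are $\eta>0$ and diagonal fields $\beta^1,\dots,\beta^M$, with components in $C_c^\infty(\R\setminus[-3R,3R])$ and bounded by $\delta$, such that
\[
\max_{1\le j\le M}|F(\xi,\beta^j)-F(\xi,0)|\ge\eta\qquad\text{for all }\xi\in K_{n,i}.
\]
Set $\beta^0=0$. Choose continuous $1$-periodic functions $\chi_0,\dots,\chi_M\colon\R\to[0,1]$ with disjoint supports, each of which attains the value $1$. Put
\[
g_N(z,y)=\sum_{j=0}^M\chi_j(Nz_i)\beta^j(y).
\]
Since $|e_i|\ge1/n$, for each $\xi$ and $j$ there is $h_j\in(0,n/N]$ with $\chi_j(N(z_i+h_je_i))=1$. On $x+h_je+H$ the drift $b+g_N$ equals $b+\beta^j$. Hence its solution $\tilde u$ satisfies
\[
\tilde u(t,x+h_je)\to F(\xi,\beta^j)\qquad\text{as }N\to\infty,
\]
uniformly on $K_{n,i}$. For large $N$, two of these values differ by more than $\eta/2$. One of the two then differs from $\tilde u(t,x)$ by more than $\eta/4>n\omega(n/N)$. Thus $b+g_N$ is good for some $N$, which we now fix.

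It remains to make the perturbation entire. Each component $g$ of $g_N$ is a uniformly continuous function on $\R^{k+1}$ which is bounded by $\delta$ and vanishes on the ball of radius $3R$. The function
\[
g^s(w)=(2\pi s)^{-(k+1)/2}\int_{\R^{k+1}}\exp\Big(-\frac1{2s}\sum_j(w_j-a_j)^2\Big)g(a)\,da
\]
is entire. On $\R^{k+1}$ it is bounded by $\delta$ and converges uniformly to $g$ as $s\downarrow0$. If $w\in\C^{k+1}$, $|w|\le R$ and $g(a)\ne0$, then $|\operatorname{Re}w-a|\ge2R\ge2|\operatorname{Im}w|$, so the exponential has modulus at most $\exp(-3|\operatorname{Re}w-a|^2/(8s))$. Hence $g^s\to0$ uniformly on the complex ball of radius $R$. For small $s$, the drift $b+g_N^s$ is therefore a good element of $\mathcal E$, as close to $b$ on this ball as we wish.
\end{proof}

We close this section by showing that, transversally to the noise, continuity is the only regularity that solutions are bound to have.

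\begin{prop}[Every bounded continuous function is a trace]\label{trace}
Let $k\ge1$, $T>0$ and $f\in C_b(\R^k)$. There exist a smooth bounded $b\colon\R^{k+1}\to\R$ and constants $c_0,c_1$ such that the solution of \eqref{addPDE} with $m=1$ and $\varphi(z,y)=c_0+c_1\tanh y$ satisfies $u(T,z,0)=f(z)$ for all $z$.
\end{prop}

\begin{proof}
Fix a nonzero $\beta\in C_c^\infty((0,1),[0,1])$. For $a\in[-1,1]^\N$ put $F(a)=\Lambda_T(\sum_na_n\beta(\cdot-n),\tanh)$. By Lemma \ref{cont}(i), $F$ is continuous in the product topology. It is strictly increasing in each $a_n$, by pathwise comparison and because $Y$ visits every interval before time $T$ with positive probability. After an affine change of $f$, which determines $c_0$ and $c_1$, we may assume that
\begin{equation}\label{sandwich}
F(a_1(z),\dots,a_n(z),-1,-1,\dots)<f(z)<F(a_1(z),\dots,a_n(z),1,1,\dots)\quad\text{for all }z
\end{equation}
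holds for $n=0$. Suppose that it holds for $n-1$, with smooth $a_1,\dots,a_{n-1}$. For fixed $z$, the values $a_n$ satisfying the left and the right inequality form two nonempty relatively open intervals which cover $[-1,1]$. So they intersect in an interval. A value in this intersection also works for all nearby $z$. A partition of unity now gives a smooth $a_n\colon\R^k\to[-1,1]$ satisfying \eqref{sandwich}. Letting $n\to\infty$, we get $F(a(z))=f(z)$. The sum $b(z,y)=\sum_na_n(z)\beta(y-n)$ is locally finite, hence smooth.
\end{proof}

\section{Solutions of Kolmogorov equations in one dimension}\label{sec4}

In this section we prove Theorem \ref{one}. The point is that on the line a path can reach a remote region only by an ordinary differential equation or by passing a point of ellipticity. We use two classical facts.
\begin{itemize}
\item[(a)] On an open interval where $\sigma\ne0$, the solution $u$ of \eqref{PDE} is smooth up to $t=0$ if $\varphi$ is smooth. This is local parabolic regularity; see \cite[Chapter IV]{LSU}.
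\item[(b)] If the coefficients and the initial function belong to $C_c^\infty$, then $u$ is smooth on $[0,\infty)\times\R$, with all derivatives bounded on bounded time intervals. This follows by differentiating the stochastic flow; see \cite[Chapter 4]{Ku}. By Duhamel's formula, the same holds with a smooth source term of fixed compact support in $x$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{one}]
Put $a=\sigma\sigma^*$ and $\CL=\frac12a\partial_x^2+\mu\partial_x$. Fix $T,R>0$. We show that $u$ is smooth on $[0,T)\times(-R,R)$.

Suppose first that $a=0$ on $(R,\infty)$. For $x\le R$, every excursion of $X^x$ above $R$ starts at $R$ and follows $\dot X=\mu(X)$. By \eqref{growth} there is then a constant $M>R$ such that $X^x_t\le M$ for all $t\le T$ and $x\le R$. We may thus change $\sigma$ on a compact subset of $(M,\infty)$ without affecting $u$ on $[0,T]\times[-R,R]$. The same applies on the left. So we may assume that the open set $G=\{a>0\}$ meets both $(R,\infty)$ and $(-\infty,-R)$.

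Then there is $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-R,R]$ and $\operatorname{supp}\chi'\subset G$. By (a), the function
\[
f=-a\chi'\partial_xu-(\CL\chi)u
\]
is smooth on $[0,\infty)\times\R$ and has fixed compact support in $x$. Let $\tilde\CL$ be obtained from $\CL$ by multiplying $\mu$ and $\sigma$ by a function in $C_c^\infty$ which equals $1$ near $\operatorname{supp}\chi$. The function $v=\chi u$ is a viscosity solution of
\begin{equation}\label{inhom}
\partial_tv=\tilde\CL v+f,\qquad v(0,\cdot)=\chi\varphi .
\end{equation}
Indeed, this is a local property. It holds classically over $G$, and near any other point $\chi$ is constant and $f=0$. By (b), equation \eqref{inhom} also has a smooth solution $w$ which is bounded on bounded time intervals. Then $v-w$ is a viscosity solution of the homogeneous equation with initial function zero. The uniqueness recalled after \eqref{PDE} gives $v=w$. Since $u=v$ on $[0,T)\times(-R,R)$, the proof is complete.
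\end{proof}

\section{A scalar counterexample to rates of convergence}\label{sec5}

In this section we prove Theorem \ref{slow}. Fix $T>0$ and a nonzero $\chi\in C_c^\infty((0,1),[0,1])$. Given frequencies $N_1,N_2,\dots\in\N$, put
\[
s_k(x)=\chi(x-k)\sin(N_kx),\qquad\sigma=1+\frac12\sum_{k\ge1}s_k .
\]
The $s_k$ have disjoint supports, so $\sigma$ is smooth with values in $[\frac12,\frac32]$. Let $X$ solve $dX_t=\sigma(X_t)\,dW_t$ with $X_0=0$. Denote by $e_n$ the infimum of $\E[\min(1,|X_T-U|)]$ over all methods of cost at most $n$.

\begin{prop}[A lower bound from one frequency]\label{block}
For every $k\in\N$ there are $c_k>0$ and numbers $N(k,n)\in\N$, $n\in\N$, such that $e_n\ge c_k$ whenever $N_k\ge N(k,n)$, whatever the other frequencies are.
\end{prop}

Theorem \ref{slow} follows. Choose $n_1<n_2<\cdots$ such that $\delta_n\le c_k$ for all $n\ge n_k$, and set $N_k=N(k,n_{k+1})$. For $n_k\le n<n_{k+1}$ we then have $e_n\ge e_{n_{k+1}}\ge c_k\ge\delta_n$. To prove the proposition we need a standard averaging estimate.

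\begin{lemma}[Averaging]\label{avg}
Let $g\in C_c^\infty(\R)$. There is a constant $C$, depending only on $g$ and $T$, such that for all $N\ge1$, $\alpha\in\R$ and $0\le t\le t'\le T$,
\[
\Big\|\int_t^{t'}\sigma^2(X_s)g(X_s)\sin(NX_s+\alpha)\,ds\Big\|_{L^2}\le\frac CN .
\]
\end{lemma}

\begin{proof}
Choose $G$ with $G'(x)=2\int_{-\infty}^xg(y)\sin(Ny+\alpha)\,dy$. Integration by parts gives $|G'|\le C/N$. By It\^o's formula, the integral in question equals $G(X_{t'})-G(X_t)-\int_t^{t'}G'(X_s)\sigma(X_s)\,dW_s$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Fix $k$ and $n$. All constants and thresholds below are independent of the frequencies and of the method. Put $\theta=\sigma^2s_k$, so that $|\theta|\le9/4$, and let
\[
Z=\int_0^T\theta(X_s)\,dW_s .
\]
We show that $Z$ is correlated with $X_T$ but almost uncorrelated with any bounded output. Write $[x]_K$ for the point of $[-K,K]$ nearest to $x$.

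\emph{Step 1: Correlation with the solution.}
On the support of $s_k$ we have $\sigma=1+\frac12s_k$. Hence
\[
\sigma(x)\theta(x)=\theta(x)+\tfrac14\sigma^2(x)\chi^2(x-k)\big(1-\cos(2N_kx)\big).
\]
It\^o's isometry and Lemma \ref{avg} give
\[
\E[X_TZ]=\frac14\,\E\int_0^T\chi^2(X_s-k)\,d\langle X\rangle_s+O(1/N_k).
\]
Write $X=B_{\langle X\rangle}$ with a Brownian motion $B$. Since $\langle X\rangle_T\ge T/4$, the main term is at least
\[
4a:=\frac14\,\E\int_0^{T/4}\chi^2(B_s-k)\,ds>0.
\]
Moreover $|x-[x]_K|\le x^2/K$, and $\|X_T\|_{L^4}$ and $\|Z\|_{L^2}$ are bounded in terms of $T$. So there is $K\ge1$, depending only on $k$ and $T$, such that for large $N_k$
\begin{equation}\label{corr}
\E\big[[X_T]_KZ\big]\ge2a .
\end{equation}

\emph{Step 2: Decorrelation from the output.}
Let $U$ be the output of a method of cost at most $n$. For $M\in\N$ put $t_j=jT/M$ and $Z_j=\int_{t_{j-1}}^{t_j}\theta(X_s)\,dW_s$. Let $\mathcal G_j$ be generated by the auxiliary random variable of the method and by all $W_s$ with $s\notin(t_{j-1},t_j)$. Let $A_j$ be the event that the method evaluates $W$ somewhere in $(t_{j-1},t_j)$. Then $\sum_j\P(A_j)\le n$.

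Up to its first evaluation in this interval, the method runs exactly as it would on the path in which $W$ is interpolated linearly over the interval. Hence $A_j$ and $[U]_K\mathbf 1_{A_j^c}$ are $\mathcal G_j$-measurable. Using H\"older's inequality and $\|Z_j\|_{L^4}\le CM^{-1/2}$, we obtain
\begin{align}
\big|\E[[U]_KZ]\big|&\le K\sum_{j=1}^M\E\big|\E[Z_j\mid\mathcal G_j]\big|+K\sum_{j=1}^M\P(A_j)^{3/4}\|Z_j\|_{L^4}\notag\\
&\le K\sum_{j=1}^M\E\big|\E[Z_j\mid\mathcal G_j]\big|+CKn^{3/4}M^{-1/4}.\label{split}
\end{align}
Fix $M$ so large that the last term is at most $a/2$.

Given $\mathcal G_j$, the process $W$ is a Brownian bridge on $[t_{j-1},t_j]$. More precisely, in the filtration enlarged by $\mathcal G_j$ it is a Brownian motion plus the drift $H_s=(W_{t_j}-W_s)/(t_j-s)$; see \cite[Chapter VI]{Pr}. Therefore
\[
\E[Z_j\mid\mathcal G_j]=\E\Big[\int_{t_{j-1}}^{t_j}\theta(X_s)H_s\,ds\Bigm|\mathcal G_j\Big].
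\]
The process $H$ belongs to $L^1(ds\otimes\P)$ and does not depend on $\sigma$. For $\eps>0$, choose a step process $H'$, with finitely many deterministic jump times and square integrable values, such that $\E\int|H_s-H_s'|\,ds\le\eps$. Apply the Cauchy--Schwarz inequality and Lemma \ref{avg} on each step of $H'$. This gives
\[
\E\big|\E[Z_j\mid\mathcal G_j]\big|\le\tfrac94\eps+C(H')/N_k .
\]
Choosing first $\eps$ small and then $N_k$ large, we conclude from \eqref{split} that $|\E[[U]_KZ]|\le a$.

\emph{Step 3: Conclusion.}
Together with \eqref{corr}, this yields
\[
a\le\E\big[([X_T]_K-[U]_K)Z\big]\le\big\|[X_T]_K-[U]_K\big\|_{L^2}\|Z\|_{L^2}.
\]
We have $\|Z\|_{L^2}^2\le6T$ and $([X_T]_K-[U]_K)^2\le4K^2\min(1,|X_T-U|)$. Hence $e_n\ge a^2/(24K^2T)$. The right-hand side does not depend on $n$, and we take it as $c_k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ch} M. Chak, Regularity preservation in Kolmogorov equations for non-Lipschitz coefficients under Lyapunov conditions. arXiv:2209.05436.
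\bibitem{GJS} M. Gerencs\'er, A. Jentzen and D. Salimova, On stochastic differential equations with arbitrarily slow convergence rates for strong approximation in two space dimensions. \emph{Proc. R. Soc. A} 473 (2017), 20170104.
\bibitem{HHJ} M. Hairer, M. Hutzenthaler and A. Jentzen, Loss of regularity for Kolmogorov equations. \emph{Ann. Probab.} 43 (2015), 468--527.
\bibitem{HJ} M. Hefter and A. Jentzen, On arbitrarily slow convergence rates for strong numerical approximations of Cox--Ingersoll--Ross processes and squared Bessel processes. \emph{Finance Stoch.} 23 (2019), 139--172.
\bibitem{Ho} L. H\"ormander, Hypoelliptic second order differential equations. \emph{Acta Math.} 119 (1967), 147--171.
\bibitem{JKMY1} A. Jentzen, B. Kuckuck, T. M\"uller-Gronbach and L. Yaroslavtseva, On the strong regularity of degenerate additive noise driven stochastic differential equations with respect to their initial values. arXiv:1904.05963.
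\bibitem{JKMY2} A. Jentzen, B. Kuckuck, T. M\"uller-Gronbach and L. Yaroslavtseva, Counterexamples to local Lipschitz and local H\"older continuity with respect to the initial values for additive noise driven stochastic differential equations with smooth drift coefficient functions with at most polynomially growing derivatives. arXiv:2001.03472.
\bibitem{JMY} A. Jentzen, T. M\"uller-Gronbach and L. Yaroslavtseva, On stochastic differential equations with arbitrary slow convergence rates for strong approximation. \emph{Commun. Math. Sci.} 14 (2016), 1477--1500.
\bibitem{Ka} A. Katok, Bernoulli diffeomorphisms on surfaces. \emph{Ann. of Math.} 110 (1979), 529--547.
\bibitem{Ku} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge Univ. Press, 1990.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
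\bibitem{LS} X.-M. Li and M. Scheutzow, Lack of strong completeness for stochastic flows. \emph{Ann. Probab.} 39 (2011), 1407--1421.
\bibitem{Pr} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2004.
\bibitem{Ya} L. Yaroslavtseva, On non-polynomial lower error bounds for adaptive strong approximation of SDEs. \emph{J. Complexity} 42 (2017), 1--18.
\end{thebibliography}

\end{document}
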